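\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Secure Equilibrium and Subgame Perfection\\ in Multi-Player Games with Perfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
De Pril, Flesch, Kuipers, Schoenmakers and Vrieze proved that perfect information games with probabilistic transitions, finite action spaces and bounded continuous payoffs have a secure equilibrium. They asked whether there is also a subgame-perfect secure equilibrium. We prove three results. (1)~Under the same hypotheses, there is a subgame-perfect equilibrium that is secure at the initial state, and at all states of any prescribed set that every play visits finitely often. (2)~Security at all states can be impossible, even in a deterministic two-player discounted game. We determine exactly for which sets of payoff values it is always possible. In particular, quantitative reachability games with any number of players have a subgame-perfect secure equilibrium, which settles a problem of Brihaye, Bruy\`ere, De Pril and Gimbert. (3)~Every multi-player mean-payoff game on a finite graph, possibly with probabilistic transitions, has a secure equilibrium.
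\end{abstract}

\section{Introduction}

\noindent\textbf{The game:} We study games of infinite duration in which finitely many players move in turn and observe everything that has happened. The owner of the current state selects an action, and the action determines the distribution of the next state. Payoffs are functions of the whole play. Standard examples are discounted sums of rewards, long-run averages of rewards, and functions of the time needed to reach a target.\smallskip

\noindent\textbf{Nash and subgame-perfect equilibrium:} A Nash equilibrium may rest on threats that nobody would want to carry out. Subgame perfection excludes these by asking for a Nash equilibrium after every history. With finite action spaces and bounded continuous payoffs, subgame-perfect equilibria exist \cite{FL83,Har85,LP20}. The usual proof takes a limit of equilibria of truncated games, and uses that strict preferences are open relations.\smallskip

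\noindent\textbf{Secure equilibrium:} A Nash equilibrium may also allow a player to harm the others at no cost to himself. Secure equilibrium excludes this. It was introduced by Chatterjee, Henzinger and Jurdzi\'nski \cite{CHJ06} and underlies assume-guarantee synthesis \cite{CH07}. The preferences behind it are lexicographic and not open, so the limit argument does not apply.

The closest earlier work is that of De Pril et al.\ \cite{DFKSV14}. They obtain a secure equilibrium for any number of players in two cases: bounded continuous payoffs with finite action spaces, and Borel payoffs of finite range with deterministic transitions. Their equilibria use minmax threats and need not be subgame-perfect. They leave open whether, in the first case, some profile is secure in every subgame. Such profiles were introduced by Brihaye et al.\ \cite{BBDG13}, who proved their existence in two-player quantitative reachability games and left the case of more players open.

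Bruy\`ere, Meunier and Raskin \cite{BMR14} obtain secure equilibria in deterministic two-player games for several payoff functions, including mean payoff, which is covered by neither theorem of \cite{DFKSV14}. Le Roux and Pauly \cite{LP20} derive equilibria of various kinds, secure ones among them, from the determinacy of win/lose games. Le Roux \cite{LR15} characterizes the linear preferences that guarantee a subgame-perfect equilibrium when the outcome function is measurable in the Hausdorff difference hierarchy.\smallskip

\noindent\textbf{Our contribution:} First, we strengthen the first theorem of \cite{DFKSV14} without adding a hypothesis: the secure equilibrium can be chosen subgame-perfect. It can moreover be made secure on any set of states that each play visits finitely often. Second, we show that this finiteness condition cannot be dropped, so the question of \cite{DFKSV14} has a negative answer. We then characterize the sets of payoff values for which the answer is positive, both for deterministic and for probabilistic transitions. The characterization answers the question of \cite{BBDG13} positively. Third, we extend the existence of secure equilibrium in mean-payoff games to any number of players and to probabilistic transitions.\smallskip

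\noindent\textbf{Structure of the paper:} Definitions are in Section~\ref{sec:model}, and the theorems, with examples and applications, are in Section~\ref{sec:results}. Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3} prove one theorem each. Section~\ref{sec:ccl} discusses extensions and limitations.

\section{The Model}\label{sec:model}

\subsection{Games with Perfect Information}

We use the model of \cite{DFKSV14}, in which states are identified with histories. A game $G$ consists of:
\begin{enumerate}
\item A finite set $N$ of players.
\item A countable set $S$ of states, with an initial state $\widetilde s$.
\item For each $s\in S$, a controlling player $i(s)$ and a nonempty finite set $A(s)$ of actions.
\item For each $s\in S$ and $a\in A(s)$, a set $S(s,a)$ of successors and a probability measure $q(s,a)$ on it. Every state is the endpoint of exactly one path from $\widetilde s$.
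\item For each $i\in N$, a bounded Borel payoff function $u_i$ on the set of plays, that is, of infinite paths from $\widetilde s$.
\end{enumerate}
The topology on plays is generated by the sets $\mathcal C(s)$ of plays through $s$. The transitions are \emph{deterministic} if each $S(s,a)$ is a singleton. We write $t\succeq s$ if $s$ lies on the path to $t$, and $G(s)$ for the subgame on these states $t$. For a bounded function $g$ on states, we put
$$g(s,a)=\sum_{z\in S(s,a)}q(s,a)(z)\,g(z).$$
Finally, $u=(u_i)_{i\in N}$ and $W=\sum_{i\in N}u_i$.\smallskip

\noindent\textbf{Strategies:} A strategy $\sigma_i$ selects an action at every state of player $i$. A strategy profile is thus an element $\sigma$ of $\Sigma=\prod_s A(s)$. The expected payoff in $G(s)$ is $u_i(\sigma|s)$, and $u_i(\sigma|s,a)$ is the expected payoff if $a$ is played at $s$ and $\sigma$ afterwards. We use the same notation for $W$, and omit $s$ when $s=\widetilde s$.\smallskip

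\noindent\textbf{Subgame-perfect equilibrium:} A profile $\sigma$ is a Nash equilibrium of $G(s)$ if $u_i(\tau_i,\sigma_{-i}|s)\le u_i(\sigma|s)$ for all $i$ and $\tau_i$. The strategies $\tau_i$ that give equality are then the best responses of player $i$. A profile is a \emph{subgame-perfect equilibrium} if it is a Nash equilibrium of every subgame.\smallskip

\noindent\textbf{Secure equilibrium:} Let $\sigma$ be a Nash equilibrium of $G(s)$. It is \emph{secure at $s$} if no player has a best response in $G(s)$ that weakly lowers the payoffs of all his opponents and strictly lowers one of them. It is \emph{sum-secure at $s$} if
$$W(\tau_i,\sigma_{-i}|s)\ge W(\sigma|s)$$
for every player $i$ and every best response $\tau_i$. Sum-security implies security. A \emph{secure equilibrium} is a profile that is secure at $\widetilde s$. A \emph{subgame-perfect secure equilibrium} is a profile that is secure at every state.

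\subsection{Mean-Payoff Games}

A mean-payoff game is given by a finite set of vertices, one of them initial. Each vertex $s$ has a controlling player and a finite set of actions. Each pair $(s,a)$ has a distribution over the vertices and rewards $r_i(s,a)\in\mathbb R$, $i\in N$. Unfolding gives a game as above. In the \emph{lower} version, each player $i$ receives
$$u_i=\liminf_{n\to\infty}\frac1n\sum_{k<n}r_i(s^k,a^k).$$
In the \emph{upper} version, each player receives the $\limsup$ instead. Strategies may depend on the history. Those that depend only on the current vertex are called stationary.

\section{The Main Results}\label{sec:results}

\begin{theorem}\label{th1}
Let $G$ be a game with bounded continuous payoffs and possibly probabilistic transitions. Let $T$ be a set of states that every play visits only finitely often. Then $G$ has a subgame-perfect equilibrium that is sum-secure at $\widetilde s$ and at every state of $T$.
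\end{theorem}

Already the case $T=\emptyset$ strengthens \cite[Theorem~1]{DFKSV14}. The next example shows that the condition on $T$ is needed.

\begin{example}\label{ex1}
Let $(x_k)_{k\ge0}$ decrease strictly to $x$, and let $(y_k)_{k\ge0}$ increase strictly to $y$. At each of the states $s_0,s_1,\ldots$, the controlling player either stops, which fixes the payoffs, or continues to the next state. Player~2 controls $s_{2k}$ and player~1 controls $s_{2k+1}$. Stopping at $s_n$ gives the payoff vector $\alpha_n$, where
$$\alpha_{2k}=(x_k,\,y_{k+1}),\qquad \alpha_{2k+1}=(x,\,y_k).$$
If nobody stops, the payoffs are $(x,y)$. The payoff functions are continuous. We claim that \emph{every subgame-perfect equilibrium is secure at only finitely many of the states $s_n$}.

Fix such an equilibrium. Suppose that player~2 stops at infinitely many states. Then player~1 can always get more than $x$ by waiting, so he never stops. But then player~2 gets $y$ by never stopping, which is better than stopping. This is a contradiction, so there is a $K$ such that player~2 continues at $s_{2k}$ for all $k\ge K$. Player~1 also continues at $s_{2k+1}$ for $k\ge K$, since otherwise player~2 would gain $y_{k+1}-y_k$ by stopping at $s_{2k}$. Hence the outcome from $s_n$ is $(x,y)$ for all $n\ge 2K$. By stopping at his next turn, player~1 keeps $x$ and hurts player~2. This proves the claim.

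One instance is a game on three vertices with discount factor $\frac12$. A stop by player~2 has reward $(1,-1)$, a stop by player~1 has reward $(0,-8)$, and all other rewards are zero. Here $x_k=4^{-k}$ and $y_k=-4^{1-k}$.
\end{example}

The example uses one payoff value that is approached from above and one that is approached from below. For deterministic transitions, both are necessary. Given $R\subseteq\mathbb R$, call an element $r\in R$ a \emph{left limit} of $R$ if it is the limit of a strictly increasing sequence in $R$, and a \emph{right limit} of $R$ if it is the limit of a strictly decreasing sequence in $R$. An \emph{$R$-game} is a game whose payoff functions are bounded, continuous and $R$-valued.

\begin{theorem}\label{th2}
Let $R\subseteq\mathbb R$ be nonempty.
\begin{enumerate}
\item[(a)] All $R$-games with deterministic transitions have a subgame-perfect secure equilibrium if and only if $R$ has no left limit or has no right limit.
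\item[(b)] All $R$-games, with probabilistic transitions allowed, have a subgame-perfect secure equilibrium if and only if $R$ has neither a left nor a right limit.
\end{enumerate}
In the positive cases, some profile is sum-secure at every state. In the negative cases, there is a counterexample with two players.
\end{theorem}

The third theorem concerns payoffs that are in general neither continuous nor of finite range.

\begin{theorem}\label{th3}
Every lower or upper mean-payoff game, with any number of players and possibly probabilistic transitions, has a profile that is sum-secure at the initial state. In particular, it has a secure equilibrium.
\end{theorem}

In deterministic two-player games, finite memory suffices \cite{BMR14}. This fails with three players.

\begin{example}
Take the lower mean-payoff game with one vertex, where player~1 chooses between the rewards $(0,1,0)$ and $(0,0,1)$. By alternating between rapidly growing runs of the two actions, he obtains the payoff vector $(0,0,0)$. So every secure equilibrium has this payoff vector. With finite memory, the averages converge and $u_2+u_3=1$.
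\end{example}

The proofs use several known ideas. From \cite{DFKSV14} we take the plan of deleting actions and then minimizing $W$ in what remains, as well as the idea of encoding security in perturbed payoffs. Our deletion rules are different, and our perturbation is nonlinear. Punishment by the worst equilibrium is classical \cite{Abr88,Har85}; see also \cite{FP17}. Example~\ref{ex1} is a stopping game of the kind studied in \cite{SV03}. The proof of Theorem~\ref{th3} uses threats as in \cite{TR97} and Blackwell's approachability argument \cite{Bla56}.

Here are some consequences of Theorems~\ref{th1} and~\ref{th2}.
\begin{enumerate}
\item Every \emph{discounted game} with bounded rewards has a secure equilibrium that is subgame-perfect.\smallskip
\item Let the payoffs be bounded and continuous, and let $\varepsilon>0$. Then some secure equilibrium is subgame-perfect and \emph{$\varepsilon$-secure everywhere}, in the sense that no best response in any subgame lowers $W$ by more than $\varepsilon$. To see this, let $T$ consist of the states $s$ such that $W$ varies by more than $\varepsilon$ on $\mathcal C(s)$.\smallskip
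\item Every deterministic \emph{quantitative reachability game} has a subgame-perfect secure equilibrium. Give a player the payoff $2^{-n}$ if he first reaches his target at period $n$, and $0$ if he never does. These payoffs are continuous and represent his preferences, and $\{0\}\cup\{2^{-n}:n\ge0\}$ has no left limit. This settles the multi-player case of \cite[Problem~1]{BBDG13} for subgame-perfect secure equilibria.\smallskip
\item Changing signs gives the same conclusion for deterministic \emph{quantitative safety games}.
\end{enumerate}

\section{The Proof of Theorem~\ref{th1}}\label{sec:proof1}

Throughout this section, the payoffs of $G$ are bounded and continuous.

\subsection{Preliminaries}

The space $\Sigma$ is compact and metrizable in the product topology, and each map $\sigma\mapsto u_i(\sigma|s)$ is continuous \cite[Lemma~1]{DFKSV14}. By dominated convergence, so is $\sigma\mapsto u_i(\sigma|s,a)$.

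Suppose that $g:S\to\mathbb R$ satisfies $\inf_{\mathcal C(t)}u_i\le g(t)\le\sup_{\mathcal C(t)}u_i$ for all $t$. By continuity, $g$ converges along each play to the payoff of that play. Write $s=s^0,a^0,s^1,\ldots$ for the states and actions generated by a profile $\tau$ in $G(s)$. Bounded convergence gives
\begin{equation}\label{eq:tel}
u_i(\tau|s)-g(s)=\lim_{n\to\infty}\mathbb E_\tau\sum_{k<n}\big(g(s^k,a^k)-g(s^k)\big).
\end{equation}

\begin{lemma}\label{lem:one}
A profile $\sigma$ is a subgame-perfect equilibrium of $G(s)$ if and only if
\begin{equation}\label{eq:one}
u_{i(t)}(\sigma|t,a)\le u_{i(t)}(\sigma|t)
\end{equation}
for all $t\succeq s$ and $a\in A(t)$. In that case, a best response to $\sigma$ in $G(s)$ almost surely uses only actions for which \eqref{eq:one} is an equality.
\end{lemma}

\begin{proof}
The inequalities are clearly necessary. Assume that they hold, and apply \eqref{eq:tel} in any subgame of $G(s)$ to $g=u_i(\sigma|\cdot)$ and $\tau=(\tau_i,\sigma_{-i})$. The summands are zero at the opponents' states and nonpositive at those of player $i$. So $\tau_i$ gains nothing, and it loses if some summand is negative with positive probability.\qed
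\end{proof}

A \emph{restriction} $H$ specifies a nonempty set $A^H(s)\subseteq A(s)$ for every $s\in S$. The restriction that keeps all actions is denoted by $G$. Let $\Sigma^H=\prod_sA^H(s)$. Let $E^H(s)$ be the set of profiles in $\Sigma^H$ that satisfy \eqref{eq:one} for all $t\succeq s$ and $a\in A^H(t)$.

The set $E^H(s)$ is compact. It is also nonempty: fix actions of $H$ from period $n$ on, use backward induction in the earlier periods, and take a limit point as $n\to\infty$. So we may define
$$m_i^H(s)=\min_{\sigma\in E^H(s)}u_i(\sigma|s).$$
An action $a\in A^H(s)$ is \emph{greedy in $H$} if it maximizes $m^H_{i(s)}(s,\cdot)$ over $A^H(s)$.

\begin{lemma}\label{lem:greedy}
If $a$ is greedy in $H$ at $s$, then $m_i^H(s)\le m_i^H(s,a)$ for all $i$, with equality for $i=i(s)$. If a profile $\tau$ selects a greedy action at every state, then $u_i(\tau|s)\ge m_i^H(s)$ for all $i$ and $s$.
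\end{lemma}

\begin{proof}
Let $j=i(s)$ and fix $i$. Build a profile that plays $a$ at $s$. From each $z\in S(s,a)$, it follows a profile attaining $m_i^H(z)$. From each other successor $z$ of $s$, it follows a profile attaining $m_j^H(z)$. Player $j$ gets at least $m_j^H(s,a)$ from $a$, and he gets $m_j^H(s,b)\le m_j^H(s,a)$ from any other $b\in A^H(s)$. So the profile belongs to $E^H(s)$, and $m_i^H(s)\le m_i^H(s,a)$.

Every $\sigma\in E^H(s)$ satisfies $u_j(\sigma|s)\ge u_j(\sigma|s,a)\ge m_j^H(s,a)$, which gives equality for $j$. The last assertion follows from \eqref{eq:tel} with $g=m_i^H$.\qed
\end{proof}

\subsection{A Restricted Game with Only Greedy Actions}

Call $H$ \emph{enforceable} if
\begin{equation}\label{eq:enf}
m^G_{i(s)}(s,a)<u_{i(s)}(\tau|s)\quad\text{for all } s\in S,\ a\in A(s)\setminus A^H(s),\ \tau\in\Sigma^H.
\end{equation}
Thus a deleted action can be credibly punished, and the punishment is strictly worse than anything that can happen in $H$. Let $S^H(s)$ be the set of states $t\succeq s$ whose path from $s$ uses only actions of $H$.

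\begin{lemma}\label{lem:ext}
Let $H$ be enforceable and $\sigma\in E^H(s)$. Then there is a $\sigma^*\in E^G(s)$ that agrees with $\sigma$ on $S^H(s)$ and satisfies \eqref{eq:one} strictly whenever $t\in S^H(s)$ and $a\notin A^H(t)$. In particular, $m_i^G\le m_i^H$ for all $i$.
\end{lemma}

\begin{proof}
For each such pair $(t,a)$ and each $z\in S(t,a)$, replace $\sigma$ in $G(z)$ by a profile attaining $m^G_{i(t)}(z)$. These subgames are disjoint and cover the states of $G(s)$ outside $S^H(s)$, so \eqref{eq:one} holds there. The payoffs at the states of $S^H(s)$ do not change. At these states, \eqref{eq:one} therefore still holds for the actions of $H$, and it holds strictly for the other actions by \eqref{eq:enf}.\qed
\end{proof}

\begin{lemma}\label{lem:min}
There is an enforceable restriction $H$ all of whose actions are greedy in $H$.
\end{lemma}

\begin{proof}
The restriction $G$ is enforceable. The intersection of a chain of enforceable restrictions has nonempty action sets, since each $A(s)$ is finite. It is enforceable, since each action that it lacks is already absent from a member of the chain. By Zorn's lemma, there is a minimal enforceable restriction $H$.

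Let $H'$ consist of the actions that are greedy in $H$. Take $a\in A^H(s)\setminus A^{H'}(s)$ and $\tau\in\Sigma^{H'}$, and let $i=i(s)$. Lemmas~\ref{lem:ext} and~\ref{lem:greedy} give
$$m_i^G(s,a)\le m_i^H(s,a)<m_i^H(s)\le u_i(\tau|s).$$
For actions outside $H$, condition \eqref{eq:enf} is inherited from $H$. So $H'$ is enforceable, and $H'=H$ by minimality.\qed
\end{proof}

\subsection{The Secure Equilibrium}\label{sec:root}

We first prove the theorem for $T=\emptyset$. Take $H$ from Lemma~\ref{lem:min}, and let $\rho$ minimize $W$ over the compact set $\Sigma^H$.

Define $\sigma\in\Sigma^H$ as follows. At each state $t$ whose path from $\widetilde s$ uses only the actions of $\rho$, it plays $\rho(t)$. For such a state $t$, for $a\ne\rho(t)$ and for $z\in S(t,a)$, it follows in $G(z)$ a profile attaining $m^H_{i(t)}(z)$. If this action $a$ belongs to $H$ and $i=i(t)$, then Lemma~\ref{lem:greedy} gives
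$$u_i(\sigma|t,a)=m_i^H(t,a)=m_i^H(t)\le u_i(\rho|t)=u_i(\sigma|t).$$
Hence $\sigma\in E^H(\widetilde s)$. Let $\sigma^*$ be given by Lemma~\ref{lem:ext}. It is a subgame-perfect equilibrium of $G$, and $W(\sigma^*)=W(\rho)$.

Let $\tau_i$ be a best response to $\sigma^*$. On $S^H(\widetilde s)$, the opponents of player $i$ use only actions of $H$. By Lemma~\ref{lem:one} and the strict inequalities of Lemma~\ref{lem:ext}, player $i$ almost surely does so too. Thus $(\tau_i,\sigma^*_{-i})$ induces the same distribution on plays as some profile in $\Sigma^H$. Consequently $W(\tau_i,\sigma^*_{-i})\ge W(\rho)=W(\sigma^*)$, and $\sigma^*$ is sum-secure at $\widetilde s$.

\subsection{Security at Further States}

\begin{lemma}\label{lem:glue}
Let $Z$ be a set of pairwise incomparable states strictly after $s$. For each $z\in Z$, let $\sigma^z$ be a subgame-perfect equilibrium of $G(z)$ that is sum-secure at $z$. Obtain $G'$ from $G(s)$ by replacing $u$ on each $\mathcal C(z)$ with the constant $u(\sigma^z|z)$. Then the payoffs $u'$ of $G'$ are bounded and continuous.

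Let $\sigma'$ be a subgame-perfect equilibrium of $G'$. Let $\sigma$ follow $\sigma^z$ in each $G(z)$ and $\sigma'$ elsewhere. Then $\sigma$ is a subgame-perfect equilibrium of $G(s)$. It is sum-secure at every state outside the subgames $G(z)$ at which $\sigma'$ is sum-secure in $G'$.
\end{lemma}

\begin{proof}
Let $t\succeq s$ lie outside the subgames $G(z)$. The values of $u_i'$ on $\mathcal C(t)$ lie between the infimum and the supremum of $u_i$ on $\mathcal C(t)$. This gives continuity at the plays that avoid $Z$. Near every other play, $u'$ is constant.

For a strategy $\tau_i$, put $\tau=(\tau_i,\sigma_{-i})$ and $\tau'=(\tau_i,\sigma'_{-i})$. These profiles agree until $Z$ is reached, and $u_i(\tau|z)\le u_i(\sigma^z|z)$ for $z\in Z$. Hence
$$u_i(\tau|t)\le u_i'(\tau'|t)\le u_i'(\sigma'|t)=u_i(\sigma|t),$$
so $\sigma$ is subgame-perfect. Suppose that $\tau_i$ is a best response in $G(t)$. Then both inequalities are equalities. So $\tau_i$ is a best response in $G'(t)$, and also in each $G(z)$ that $\tau$ reaches from $t$ with positive probability. If $\sigma'$ is sum-secure at $t$, then with $W'=\sum_ju_j'$ we obtain $W(\tau|t)\ge W'(\tau'|t)\ge W'(\sigma'|t)=W(\sigma|t)$.\qed
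\end{proof}

Add $\widetilde s$ to $T$. As $T$ contains no infinite chain, we can use well-founded induction to show the following for each $s\in T$: the game $G(s)$ has a subgame-perfect equilibrium that is sum-secure at all $t\in T$ with $t\succeq s$. Let $Z$ be the set of first states of $T$ strictly after $s$. Take the profiles $\sigma^z$ from the induction hypothesis, apply Section~\ref{sec:root} to $G'$, and use Lemma~\ref{lem:glue}. The case $s=\widetilde s$ is Theorem~\ref{th1}.

\section{The Proof of Theorem~\ref{th2}}\label{sec:proof2}

\subsection{The Counterexamples}

If $R$ has a right limit $x$ and a left limit $y$, then Example~\ref{ex1} can be built as an $R$-game. This proves necessity in (a).

For necessity in (b), let $r_n\in R$ converge strictly monotonically to $r\in R$. Put $d_n=r_n-r$ and $c_n=r+d_n/2$. Take the vectors $\alpha_n$ of Example~\ref{ex1} with $x=y=0$ and $x_k=-y_k=2^{-2k-2}|d_{2k+1}|$. Then $2^n\|\alpha_n\|_\infty\le|d_n|/2$. Modify the game at $s_n$ as follows.
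\begin{itemize}
\item Stopping ends the game with a lottery of mean $(c_n,c_n)+2^n\alpha_n$.
\item Continuing leads to $s_{n+1}$ with probability $\frac12$. Otherwise it ends the game with a lottery of mean $2c_n-c_{n+1}$ for each player.
\end{itemize}
All these means have their coordinates between $r$ and $r_n$, so we can take the lotteries on $\{r,r_n\}^2$. The play that never ends pays $(r,r)$. This is an $R$-game.

Consider a profile in $G(s_n)$. If its first planned stop is at $s_m$, then induction on $m-n$ shows that its expected payoff is $(c_n,c_n)+2^n\alpha_m$. If it never stops, its expected payoff is $(c_n,c_n)$. So the expected payoffs in $G(s_n)$ are an increasing affine transformation of those in Example~\ref{ex1}, and no profile is secure at all states.

\subsection{Existence with Probabilistic Transitions}

If $R$ has neither kind of limit, then every point of $R$ is isolated. The payoffs of an $R$-game are then locally constant. So each play visits only finitely often the set $T$ of states $s$ for which $u$ is not constant on $\mathcal C(s)$. Outside $T$, every profile is sum-secure. Theorem~\ref{th1} now proves sufficiency in (b).

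\subsection{Existence with Deterministic Transitions}

Let $G$ be a deterministic $R$-game. Its space of plays is compact. Put $\epsilon=1$ if $R$ has no left limit. Otherwise $R$ has no right limit, and we put $\epsilon=-1$. Each $r\in R$ has a neighborhood in which all $r'\in R$ satisfy $\epsilon(r'-r)\ge0$. Thus the points of $R$ have gaps next to them, all on the same side. These gaps are disjoint, so $R$ is countable.

Call a state $s$ \emph{solved} if some profile is sum-secure at all states of $G(s)$. Successors of a solved state are solved. Conversely, if all successors of $s$ are solved, then so is $s$. Indeed, apply Lemma~\ref{lem:glue} with $Z$ the set of successors, and let the player at $s$ maximize $(u'_{i(s)},-W')$ lexicographically.

Suppose that $\widetilde s$ is unsolved. Let $K$ be the set of plays that visit only unsolved states. It is compact, and every unsolved state lies on a play in $K$. The countably many level sets of $u$ are closed and cover $K$. By Baire's theorem, there is an unsolved state $s$ such that $u$ equals a constant $u^*$ on $K\cap\mathcal C(s)$. By moving $s$ further along a play of $K$, we may also assume that $\epsilon(u_j-u_j^*)\ge0$ on $\mathcal C(s)$ for all $j$.

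Let $Z$ be the set of first solved states after $s$. For $z\in Z$, choose $\sigma^z$ sum-secure throughout $G(z)$, and form the game $G'$ of Lemma~\ref{lem:glue}. On its plays, define
$$e_j=\epsilon(u_j'-u_j^*)\ge0,\qquad e=\sum_{j\in N}e_j.$$
These functions are continuous, constant on each $\mathcal C(z)$, and zero on the remaining plays, which form $K\cap\mathcal C(s)$. For $\eta>0$, the compact set $\{e_j\ge\eta\}$ is covered by finitely many sets $\mathcal C(z)$. So $e_j$ takes only finitely many values above $\eta$. Each positive value $t$ of $e_j$ therefore has a next smaller value, which we write as $t-\gamma_j(t)$. Define
$$h_i=\begin{cases}-e&\text{if }e_i=0,\\[1mm] e_i-\gamma_i(e_i)\,\dfrac{e}{1+e}&\text{if }e_i>0.\end{cases}$$

If $e_i=0$, then $h_i\le0$. If $e_i=t>0$, then $h_i\in(t-\gamma_i(t),t]$. For fixed $e_i$, the value $h_i$ decreases strictly in $e$. Hence $h_i$ orders the plays as $(e_i,-e)$ does lexicographically. Equivalently, $\epsilon h_i$ orders them as $(u_i',-W')$ does lexicographically. Moreover, $h_i$ is continuous, because it is constant on each $\mathcal C(z)$ and $|h_i|\le e$.

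By Theorem~\ref{th1}, the game with payoffs $\epsilon h_i$ has a subgame-perfect equilibrium. Since the transitions are deterministic, only the order of the plays matters. So this profile is sum-secure at every state of $G'$. By Lemma~\ref{lem:glue}, the state $s$ is solved. This contradiction completes the proof of Theorem~\ref{th2}.

\section{The Proof of Theorem~\ref{th3}}\label{sec:proof3}

In this section $s$ denotes a vertex of the finite graph. A successor of $(s,a)$ is a vertex that follows it with positive probability.

\subsection{Preliminaries}

An \emph{end component} is a nonempty set $C$ of pairs $(s,a)$ such that all their successors are vertices of $C$ and the resulting graph is strongly connected. A \emph{recurrent class} is an end component with one action per vertex.

Let $b$ be a vector-valued reward function. For a recurrent class $Q$, let $b(Q)$ be the mean of $b$ under its invariant distribution. Let $P(C)$ be the convex hull of the vectors $b(Q)$ with $Q\subseteq C$. For a play, let $\Lambda$ be the set of limit points of $\frac1n\sum_{k<n}b(s^k,a^k)$. We use two standard facts.
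\begin{enumerate}
\item[(F1)] A zero-sum mean-payoff game has a value $v(s)$, which is the limit of the values of the $k$-period games with averaged rewards. Both sides have stationary strategies that are optimal from every vertex: the maximizer keeps the expected lower mean payoff at least $v(s)$, and the minimizer keeps the expected upper mean payoff at most $v(s)$. See \cite{LL69,FV97}, and \cite{Bie87} for the pathwise criteria. Further, $v(s)$ equals $\max_av(s,a)$ or $\min_av(s,a)$, according to who controls $s$, and these strategies select actions attaining it.
\item[(F2)] Under any profile, almost surely the pairs used infinitely often form an end component $C$ \cite{dA97}, and $\Lambda\subseteq P(C)$. The inclusion holds because limiting frequencies of pairs are almost surely invariant, and the extreme invariant frequencies are those of recurrent classes \cite{Put94}.
\end{enumerate}

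The next two lemmas are versions of known constructions. In both, time is divided into blocks, and block $k$ has length $k$. An incomplete block has no effect on $\Lambda$.

\begin{lemma}\label{lem:real}
Let $C$ be an end component and let $X\subseteq P(C)$ be finite and nonempty. From each vertex of $C$, some profile stays in $C$ and gives $X\subseteq\Lambda\subseteq\operatorname{conv}X$ almost surely.
\end{lemma}

\begin{proof}
Let the sequence $(x^k)$ cycle through $X$, staying constant on stretches that grow so fast that each point of $X$ is a limit point of $\sum_{k\le n}kx^k/\sum_{k\le n}k$. Write each $x^k$ as a convex combination of the vectors $b(Q)$, $Q\subseteq C$. This assigns to each $Q$ a share of the length of block $k$. Give the whole block to a class $Q_k$ that is furthest behind its accumulated share. Then no class is ever ahead by more than the length of the current block, so $\sum_{k\le n}k\,(b(Q_k)-x^k)=O(n)$.

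In block $k$, use a stationary profile in $C$ whose only recurrent class is $Q_k$. The conditional expectation of the total reward in this block is $k\,b(Q_k)+O(1)$. By Azuma's inequality and the Borel--Cantelli lemma, the total reward in the first $n$ blocks is almost surely $\sum_{k\le n}kx^k+o(n^2)$.\qed
\end{proof}

\begin{lemma}\label{lem:app}
Consider a finite graph controlled by a maximizer and a minimizer, with a vector-valued reward $g$. Suppose that for every probability vector $w$, the mean-payoff game with reward $w\cdot g$ has value at most $0$ at all vertices. Then the minimizer can ensure that, almost surely, all limit points of the averages of $g$ are coordinatewise nonpositive.
\end{lemma}

\begin{proof}
The values of the $k$-period games are Lipschitz in $w$, uniformly in $k$. By (F1) and compactness, they are bounded above by numbers $\eta_k\ge0$ that tend to $0$ and depend neither on $w$ nor on the vertex.

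Let $Y_k$ be the total reward in block $k$, let $X_k=Y_1+\dots+Y_k$, and let $X_k^+$ be its positive part. In block $k+1$, the minimizer plays optimally in the $(k+1)$-period game with $w$ proportional to $X_k^+$, and arbitrarily if $X_k^+=0$. We have
$$\|X_{k+1}^+\|_2^2\le\|X_k^+\|_2^2+2X_k^+\cdot Y_{k+1}+O(k^2).$$
The product $X_k^+\cdot Y_{k+1}$ is $O(k^3)$, and its conditional expectation is at most $O(k^3\eta_{k+1})$. Summing and using Azuma's inequality gives $\|X_n^+\|_2^2=o(n^4)$ almost surely. The first $n$ blocks have total length $n(n+1)/2$, so the lemma follows.\qed
\end{proof}

Now fix the game of Theorem~\ref{th3}. Let $v_i$ be the value of the zero-sum game with reward $r_i$ in which player $i$ plays against all the others. Call $a\in A(s)$ \emph{optimal} if $v_{i(s)}(s,a)=v_{i(s)}(s)$. By (F1), an optimal action satisfies $v_i(s,a)\ge v_i(s)$ for all $i$. So each $v_i$ is constant on every end component of optimal actions. If only optimal actions are used, then $v_i(s^n)$ is a bounded submartingale, whose limit we denote by $v_i^\infty$.

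From now on, $b_i(s,a)=r_i(s,a)-v_i(s)$ and $b=(b_i)_{i\in N}$. For a nonempty compact set $X\subseteq\mathbb R^N$, we make the following definitions.
\begin{itemize}
\item In the lower version, $f_i(X)=\min_{x\in X}x_i$, and $X$ is \emph{good} if all its points are nonnegative.
\item In the upper version, $f_i(X)=\max_{x\in X}x_i$, and $X$ is \emph{good} if one of its points is nonnegative.
\end{itemize}
Whenever $v_i(s^n)$ converges, we have $u_i=v_i^\infty+f_i(\Lambda)$.

There are finitely many recurrent classes. So we can fix $\delta>0$ such that, for all $i$ and $Q$,
\begin{equation}\label{eq:delta}
b_i(Q)<0\quad\Longrightarrow\quad b_i(Q)+\delta\|b(Q)\|_\infty<0.
\end{equation}
The following properties are immediate in both versions.
\begin{enumerate}
\item[(G1)] If $X$ is good, then $f_i(X)\ge0$. Equality implies that $X$ contains a point $x\ge0$ with $x_i=0$.
\item[(G2)] If all $x\in X$ satisfy $x_i\le0$ and $x_i\le\delta x_j$ for every $j\ne i$, then $f_i(X)\le0$. Equality implies that $X$ is good.
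\end{enumerate}

\subsection{A Restricted Game}

Here a restriction $H$ specifies a nonempty set of optimal actions at each vertex. A profile, started at a given vertex, is \emph{in $H$} if it almost surely uses only these actions. A stationary strategy of player $i$ that uses actions of $H$ is \emph{safe} if $b_i(Q)\ge0$ for every recurrent class $Q$ of $H$ consistent with it.

An \emph{$i$-witness from $s$} is a profile in $H$, started at $s$, under which the following holds almost surely: every pair $(t,a)$ that is used satisfies $v_i(t,a)=v_i(t)$, and $\Lambda$ contains a point $x\ge0$ with $x_i=0$. Let $T_i^H$ be the set of vertices that have an $i$-witness. These are the vertices at which the minmax threat against player $i$ may fail to be strict. Shrinking $H$ can only shrink $T_i^H$.

Call $H$ \emph{admissible} if every player has a safe strategy in $H$, and $H$ keeps all optimal actions at each vertex $s$ with $s\in T^H_{i(s)}$. The restriction to all optimal actions is admissible, because the optimal stationary strategies of (F1) are safe. Fix a minimal admissible $H$, and write $T_i=T_i^H$.

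\begin{lemma}\label{lem:wit}
Let $\pi$ be a safe strategy of player $i$, and let $Y\subseteq T_i$ be nonempty. Then some vertex of $Y$ has an $i$-witness in which player $i$ follows $\pi$ on $Y$.
\end{lemma}

\begin{proof}
Obtain $H'$ from $H$ by keeping only the action of $\pi$ at the vertices of player $i$ in $Y$. Every player still has a safe strategy. If the lemma fails, then $Y\cap T_i^{H'}=\emptyset$, so $H'$ is admissible. By minimality $H'=H$, which contradicts $\emptyset\ne Y\subseteq T_i$.\qed
\end{proof}

Let $D_i$ be the set of pairs $(s,a)$ of $H$ such that $v_i(s,a)=v_i(s)$ and such that $s$ and all successors of $(s,a)$ lie in $T_i$. The continuation of an $i$-witness after a history of positive probability is again an $i$-witness. So an $i$-witness almost surely uses only pairs of $D_i$. In particular, each vertex of $T_i$ has an action in $D_i$.

Also, \emph{every end component of $H$ that meets $T_i$ is contained in $D_i$}. Indeed, $v_i$ is constant on it, and from each of its vertices one can reach $T_i$ almost surely within it and then follow a witness.

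\begin{lemma}\label{lem:closed}
If player $i$ controls $s\in T_i$ and $a$ is optimal at $s$, then $(s,a)\in D_i$.
\end{lemma}

\begin{proof}
By admissibility, $a$ belongs to $H$. Suppose that $(s,a)\notin D_i$. Then $(s,a)$ lies in no end component of $H$. So a safe strategy of player $i$ remains safe if we change its action at $s$ to $a$. Lemma~\ref{lem:wit} with $Y=\{s\}$ gives an $i$-witness that starts with $(s,a)$. Hence $(s,a)\in D_i$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:pun}
In the game with vertex set $T_i$ and pairs $D_i$, the opponents of player $i$ can jointly ensure the following almost surely: $f_i(\Lambda)\le0$, and $\Lambda$ is good if $f_i(\Lambda)=0$.
\end{lemma}

\begin{proof}
Put $g_i=b_i$, and $g_j=b_i-\delta b_j$ for $j\ne i$. By (G2), it suffices to check the hypothesis of Lemma~\ref{lem:app}, with player $i$ as the maximizer. Suppose that for some probability vector $w$, the game with reward $w\cdot g$ has a positive value at some vertex. Let $\gamma>0$ be the largest value, and let $Y$ be the set of vertices where it is attained. Let $\pi$ be an optimal stationary strategy of player $i$ in this game.

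By (F1), play cannot leave $Y$ as long as only pairs of $D_i$ are used and player $i$ follows $\pi$. By the optimality of $\pi$, if a recurrent class $Q\subseteq D_i$ has its vertices in $Y$ and is consistent with $\pi$, then $x=b(Q)$ satisfies
\begin{equation}\label{eq:half}
x_i-\delta\sum_{j\ne i}w_jx_j\ge\gamma.
\end{equation}
By \eqref{eq:delta}, this implies $b_i(Q)\ge0$.

Let $\pi'$ agree with $\pi$ on $Y$ and with a safe strategy elsewhere. Take a recurrent class $Q$ of $H$ consistent with $\pi'$. If it avoids $Y$, then it is consistent with the safe strategy. If it meets $Y$, then it is contained in $D_i$, and hence all its vertices lie in $Y$. In both cases $b_i(Q)\ge0$, so $\pi'$ is safe.

Lemma~\ref{lem:wit} gives an $i$-witness from a vertex of $Y$ that follows $\pi$ on $Y$. It uses only pairs of $D_i$, so it stays in $Y$. By (F2), almost surely all points of $\Lambda$ satisfy \eqref{eq:half}. But a point $x\ge0$ with $x_i=0$ does not, which contradicts the definition of a witness.\qed
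\end{proof}

\subsection{The Secure Equilibrium}

Call a profile \emph{good} if it is in $H$ and $\Lambda$ is almost surely good.

\begin{lemma}\label{lem:rho}
Among the good profiles started at $\widetilde s$, there is one that minimizes $W$.
\end{lemma}

\begin{proof}
Call an end component $C$ of $H$ \emph{feasible} if the polytope $P(C)\cap[0,\infty)^N$ is nonempty. If all players use safe strategies, every resulting recurrent class is feasible. So a feasible component can be reached from every vertex.

For feasible $C$, define $X_C$ as follows. In the lower version, it is the set of extreme points of this polytope. In the upper version, it consists of one point of the polytope with least coordinate sum. Put
$$c(C)=\sum_{i\in N}\big(v_i(C)+f_i(X_C)\big),$$
where $v_i(C)$ is the constant value of $v_i$ on $C$. By (F2), under a good profile the pairs used infinitely often almost surely form a feasible component $C$, and then $W\ge c(C)$. Conversely, Lemma~\ref{lem:real} with $X=X_C$ gives a good profile with $W=c(C)$ from each vertex of $C$.

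Take $L$ larger than all $c(C)$, and consider the following one-player problem. The player chooses actions of $H$. At a vertex of a feasible component $C$, he may stop and receive $L-c(C)$. Never stopping pays $0$. This is a special case of (F1). The value $\kappa$ is positive everywhere, so an optimal stationary strategy stops almost surely. Let $\rho$ follow that strategy and, instead of stopping in $C$, switch to the profile that realizes $c(C)$. Then $\rho$ is good and $W(\rho)=L-\kappa(\widetilde s)$.

Under any good profile $\tau$, the process $\kappa(s^n)$ is a bounded supermartingale whose limit is almost surely at least $L-W$. Hence $W(\tau)\ge L-\kappa(\widetilde s)$.\qed
\end{proof}

Let $\rho$ be given by Lemma~\ref{lem:rho}. The profile $\sigma^*$ follows $\rho$ until someone deviates. Suppose that the first deviation is by player $i$, who plays $a$ at the vertex $s$.
\begin{enumerate}
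\item If $s\notin T_i$ or $a$ is not optimal, his opponents switch to their optimal strategy in the zero-sum game that defines $v_i$.
\item Otherwise $(s,a)\in D_i$, by Lemma~\ref{lem:closed}. His opponents then use the strategy of Lemma~\ref{lem:pun} as long as he plays optimal actions. By Lemma~\ref{lem:closed}, play stays in $D_i$ during that time. After his first non-optimal action, they switch to the strategy of case~1.
\end{enumerate}

Fix a strategy $\tau_i$ and put $\tau=(\tau_i,\sigma^*_{-i})$. Let $h$ be a history of positive probability, ending at $s$, at which $\tau_i$ first deviates, with the action $a$. The continuation of $\rho$ after $h$ is good. By (G1) and the submartingale property, $u_i(\rho|h)\ge v_i(s)$. If equality holds, this continuation is an $i$-witness, so $s\in T_i$.

In case~1, we have
$$u_i(\tau|h)\le v_i(s,a)\le v_i(s)\le u_i(\rho|h),$$
and one of the last two inequalities is strict.

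In case~2, let $\theta$ be the period of the first non-optimal action of player $i$. From $h$ on, the process $v_i(s^{\min(n,\theta)})$ is a bounded martingale. If $\theta<\infty$, his conditional expected payoff at that moment is at most $v_i(s^\theta,a^\theta)<v_i(s^\theta)$. On the event $\theta=\infty$, Lemma~\ref{lem:pun} shows that almost surely $u_i\le v_i^\infty$, with equality only if $\Lambda$ is good. Therefore
$$u_i(\tau|h)\le v_i(s)\le u_i(\rho|h).$$
If equality holds throughout, then almost surely $\theta=\infty$ and $\Lambda$ is good, so the continuation of $\tau$ after $h$ is good.

On the plays without a deviation, $\tau$ and $\rho$ induce the same measure. Summing over the histories $h$ gives $u_i(\tau)\le u_i(\rho)=u_i(\sigma^*)$. So $\sigma^*$ is a Nash equilibrium. If $\tau_i$ is a best response, then equality holds at every $h$, and thus $\tau$ is good. The choice of $\rho$ gives $W(\tau)\ge W(\rho)=W(\sigma^*)$. This proves Theorem~\ref{th3}.

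\section{Concluding Remarks}\label{sec:ccl}

\noindent\textbf{Other secondary objectives:} The restriction of Lemma~\ref{lem:min} does not depend on $W$. In Section~\ref{sec:root}, we may instead let $\rho$ minimize $F(u(\rho))$, for any lower semicontinuous $F:\mathbb R^N\to\mathbb R$. This gives a subgame-perfect equilibrium in which no best response at $\widetilde s$ lowers $F$. Without subgame perfection, this was noted in \cite{DFKSV14} for bounded continuous $F$.\smallskip

\noindent\textbf{Randomization:} Behavior strategies do not restore a subgame-perfect secure equilibrium in Example~\ref{ex1}. The argument given there shows that player~2 stops with positive probability at only finitely many states. Beyond these, player~1 gets $x$ whatever he does, so security forces him to stop surely at each of his states. Player~2 then prefers to stop just before him, a contradiction.\smallskip

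\noindent\textbf{Payoffs with a finite range:} The second theorem of \cite{DFKSV14} cannot be strengthened in the manner of Theorem~\ref{th1}, even for games that have a subgame-perfect equilibrium. In the tree of Example~\ref{ex1}, let a stop by player~1 pay $(1,2)$, a stop by player~2 pay $(0,1)$, and never stopping pay $(1,0)$. The profile in which player~1 always stops and player~2 never does is subgame-perfect.

In any subgame-perfect equilibrium, there are infinitely many stops, since otherwise player~2 would gain by stopping. Every stop by player~2 after $s_0$ is directly preceded by one of player~1. So player~1 stops at infinitely many states, and player~2 at none. By never stopping, player~1 keeps his payoff and hurts player~2. Hence no subgame-perfect equilibrium is secure. We leave open whether this can happen with deterministic transitions and Borel payoffs in $\{0,1\}$.

\end{document}
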